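\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\def\bbR{{\mathbb R}}
\def\div{\operatorname{div}}
\def\Def{\operatorname{Def}}
\def\cof{\operatorname{cof}}
\def\eps{\varepsilon}
\def\ls{\lesssim}
\def\bp{\bar\partial}
\def\V{{\mathcal V}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}

\begin{document}
\title[Navier-Stokes and a solid shell: a short proof]
{A short proof of well-posedness for the Navier-Stokes equations interacting with a nonlinear elastic solid shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar viscous incompressible fluid is enclosed by a massless nonlinear Koiter shell that resists stretching and bending. We give a short, self-contained proof of the local existence and uniqueness theorem of Cheng, Coutand and Shkoller for this system. With the strains of the shell as independent unknowns, a time discretization reduces existence to one linear elliptic problem per step and one induction. No artificial viscosity, penalization or fixed-point theorem is used. The original statement omits three conditions on the data. We show that they are necessary and sufficient for its conclusion, and we prove uniqueness in the class in which the solution is constructed.
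\end{abstract}

\maketitle

\section{Introduction}
\subsection{The problem statement and background}
A viscous fluid is parabolic and an elastic solid is not, and much of the theory of strong solutions for their interaction is concerned with this mismatch. One remedy is to damp the solid, as in \cite{BdV} and \cite{GH}. Undamped elastic bodies immersed in a fluid were treated in \cite{CoSh1} and \cite{CoSh2}. For undamped beams and shells that bound the fluid, strong solutions are constructed in \cite{ScSu}, \cite{BMSS} and \cite{Liu}. There the structure has mass, obeys a linear equation, and moves along a prescribed direction. For nonlinear Koiter energies, weak solutions are obtained in \cite{MuCa} and \cite{MuSc}.

The subject of this paper is the model of Cheng, Coutand and Shkoller \cite{CCS}, in which a massless nonlinear Koiter shell, free to move in every direction, surrounds a planar fluid. Fluid shells are considered in \cite{CCSbio}, and a three-dimensional version in \cite{ChSh}. The difficulty is that the shell operator has order four in the normal direction and order two in the tangential direction, and these directions move with the solution.

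Let $\Omega\subset\bbR^2$ be a bounded domain with boundary $\Gamma$. The unknowns are a velocity $u$, a pressure $p$ and the flow map $\eta$ of $u$. With $\Omega(t)=\eta(t,\Omega)$, they satisfy
\begin{subequations}\label{euler}
\begin{alignat}{2}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=f,\quad \div u=0 &\qquad&\text{in }\Omega(t),\\
(\nu\Def u-pI)n&=\mathfrak t_{shell}&&\text{on }\partial\Omega(t),\\
u(0)=u_0,\quad \eta(0,x)&=x&&\text{in }\Omega .
\end{alignat}
\end{subequations}
Here $\nu>0$, $\Def u=\nabla u+\nabla u^T$, and $n$ is the outward unit normal. The traction $\mathfrak t_{shell}$ is the restoring force of the energy
\begin{equation}\label{koiter}
E_{shell}=\frac12\int_\Gamma\Big[\alpha(g-g_0)^2+\beta(b-b_0)^2\Big]ds,\qquad g=|\eta'|^2,\quad b=\eta''\cdot n .
\end{equation}
A prime denotes the derivative in the arclength $s$ of $\Gamma$, and $g_0,b_0$ are the values of $g,b$ at $t=0$. The constants $\alpha,\beta>0$ absorb the thickness and the Lam\'e constants.

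\subsection{The method and its sources}
In \cite{CCS} the problem is linearized and regularized by a fourth-order boundary term. The linear problem is solved by penalization, following \cite{CCSbio}, and the Tychonoff theorem gives a fixed point. The regularization is then removed by estimates in which four derivatives are commuted with the nonlinear shell operator. Uniqueness is proved for solutions with two more derivatives than those constructed.

Our proof rests on two observations. First, if the strain $e=(g-g_0,b-b_0)$ is an independent unknown, the shell enters through an operator $B$ in the equation $e_t=Bv$ and through its adjoint in the momentum equation. With lagged coefficients, each backward Euler step is then a coercive linear problem. Its solution is regular enough for all later computations, so no other approximation is needed.

Second, the shell force can be integrated once along $\Gamma$. This, together with one summation by parts in time, shows that the bending strain and the normal velocity are \emph{small} in the top-order norms on short time intervals (Lemma \ref{lem:shell}). The spatial estimate therefore sees only the constant-coefficient membrane operator, and the nonlinear shell operator is never commuted with derivatives.

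Several ingredients are borrowed. From \cite{CCS} we take the function spaces, the pairing of a time-differentiated estimate with a tangential one, the splitting of the boundary condition into normal and tangential parts, and the treatment of the pressure. Time-differentiated estimates are also central in \cite{ScSu} and \cite{BMSS}. The discretization is Rothe's method \cite{Rothe}; lagged geometry is used for weak solutions in \cite{MuCa}. Tangent angle and stretch are familiar variables for moving curves \cite{HLS}, and Li \cite{Li} uses them for an elastic string in Stokes flow. In the uniqueness proof we gain boundary regularity from a solenoidal test function, in the spirit of \cite{GH} and \cite{MuSc}. Apart from standard facts on Sobolev spaces, we quote only Korn's inequality and the classical theory of the divergence equation and the stationary Stokes problem.

\section{Formulation of the problem}
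\subsection{Geometric identities}
Write $z^\perp=(-z_2,z_1)$. Orient each component of $\Gamma$ so that, with $\tau_0=(\cos\theta_0,\sin\theta_0)$ the unit tangent, $N=\tau_0^\perp$ is the outward normal. Then $g_0=1$ and $b_0=\kappa:=\theta_0'$, and $\Gamma$ is of class $H^r$ when $\kappa\in H^{r-2}(\Gamma)$. For the deformed curve we write $\eta'=\ell\tau$ and $k=\theta'$, where
\begin{equation}\label{frame}
\tau=(\cos\theta,\sin\theta),\qquad n=\tau^\perp,\qquad \mu=n/\ell .
\end{equation}
Thus $g=\ell^2$ and $b=\ell k$. If $\eta_t=v$, then
\begin{equation}\label{kin}
\ell_t=\tau\cdot v',\qquad \theta_t=\mu\cdot v'.
\end{equation}
Hence the strain $e=(e_1,e_2)=(g-1,b-\kappa)$ satisfies $e_t=Bv$, where
\begin{equation}\label{B}
B\phi=(B_1\phi,B_2\phi)=\big(2\ell\,\tau\cdot\phi',\ \ell(\mu\cdot\phi')'+k\,\tau\cdot\phi'\big).
\end{equation}

\subsection{The shell traction}
Let $\langle e,f\rangle=\int_\Gamma(\alpha e_1f_1+\beta e_2f_2)\,ds$, so that $E_{shell}=\frac12\langle e,e\rangle$. Its first variation is
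\begin{equation}\label{R}
\langle e,B\phi\rangle=\int_\Gamma R\cdot\phi'\,ds,\qquad
R=P\tau-M'\mu,\quad P=2\alpha\ell e_1+\beta ke_2,\quad M=\beta\ell e_2 .
\end{equation}
Here $P$ is the tension and $M$ the bending moment. The identity is a single integration by parts, and it needs no relation between $e$ and the coefficients $\ell,k,\theta$. In the notation of \cite{CCS}, $-R'=\frac\alpha2\mathcal L_m(\eta)+\frac\beta2\mathcal L_b(\eta)$.

\subsection{Lagrangian formulation}
Put $v=u\circ\eta$, $q=p\circ\eta$, $F=f\circ\eta$ and $A=\cof\nabla\eta$. In two dimensions $A$ is linear in $\nabla\eta$. Its rows are divergence free, and $AN=\ell n$ on $\Gamma$. For any matrix field $A$ let
\[
\Def_Av=\nabla v\,A^T+A\,\nabla v^T,\qquad \Sigma=\Sigma_A(v,q)=(\nu\Def_Av-qI)A ,
\]
so that $\Sigma:\nabla\phi=\frac\nu2\Def_Av:\Def_A\phi-q\,A:\nabla\phi$. Problem \eqref{euler} becomes
\begin{subequations}\label{lag}
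\begin{alignat}{2}
\eta_t=v,\qquad v_t-\div\Sigma&=F,\qquad A:\nabla v=0&\qquad&\text{in }(0,T)\times\Omega,\\
\Sigma N&=R'&&\text{on }(0,T)\times\Gamma,\\
v=u_0,\qquad\eta&=x&&\text{on }\{0\}\times\Omega .
\end{alignat}
\end{subequations}
Since $\partial_t\det\nabla\eta=A:\nabla v$, we have $\det\nabla\eta=1$, and in particular $\ell>0$. The weak form of the momentum equation and the boundary condition is
\begin{equation}\label{weak}
\int_\Omega\big(v_t\cdot\phi+\Sigma:\nabla\phi\big)dx+\langle e,B\phi\rangle=\int_\Omega F\cdot\phi\,dx .
\end{equation}
The sign of the shell force is the dissipative one, as in the weak form (7.1) of \cite{CCS}. As in the theorem of \cite{CCS}, the prescribed force is $F$.

\section{Notation and conventions}
We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, and $\|\cdot\|_{L^pH^s}$ and $|\cdot|_{L^pH^s}$ for their $L^p$ norms in time. The $L^2$ products, extended by duality, are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$. On each component of $\Gamma$, $[f]$ is the mean of $f$, and $\partial^{-1}f$ is the mean-zero primitive of $f-[f]$. Set
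\[
\V^3(T)=\big\{v\in L^2(0,T;H^3(\Omega))\ \big|\ v_t\in L^2(0,T;H^1(\Omega))\big\}.
\]

We use freely the trace and interpolation inequalities, the embedding $H^{0.5}(\Omega)\subset L^4(\Omega)$, the bound $\|fu\|_j\ls\|f\|_2\|u\|_j$ for $j=0,1,2$, and
\begin{equation}\label{prod}
\begin{gathered}
|fu|_s\ls|f|_{1.5}|u|_s\quad(|s|\le1.5),\qquad |fu|_{0.5}\ls|f|_1|u|_{0.5},\\
|fu|_0\ls|f|_{0.5}|u|_{0.5},\qquad |fu|_{2.5}\ls|f|_{2.5}|u|_{1.5}+|f|_{1.5}|u|_{2.5}.
\end{gathered}
\end{equation}
For smooth $\Phi$, the map $f\mapsto\Phi(f)$ is Lipschitz on bounded sets of $H^s(\Gamma)$, $s\ge1$, and $|\Phi(f)|_{2.5}\ls1+|f|_{2.5}$ on bounded sets of $L^\infty$.

Given a step $h>0$, we identify a sequence $(f^i)$ with the function equal to $f^i$ on $((i-1)h,ih]$. We write $f^-=(f^{i-1})$ and $\delta f=(f-f^-)/h$. Then
\[
\delta(fu)=f\,\delta u+(\delta f)u^-,\qquad \delta\|f\|^2\le2(\delta f,f)\ \text{ in any Hilbert space}.
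\]
Summing the last inequality in $H^s(\bbR^2)$, after extension, gives for $0\le r\le s$
\begin{equation}\label{timeint}
\|f\|^2_{L^\infty H^s}\ls\|f^0\|_s^2+\|f\|_{L^2H^{s+r}}\|\delta f\|_{L^2H^{s-r}} .
\end{equation}
The same holds on $\Gamma$. It also holds with $f_t$ in place of $\delta f$, and $f$ is then continuous with values in $H^s$.

\section{The main theorem}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{lag} with
\[
v\in\V^3(T),\qquad q\in L^2(0,T;H^2(\Omega)),\qquad g,\,b\in L^2(0,T;H^{2.5}(\Gamma)).
\]
The condition on $q$ follows from the others and the equations.

\begin{theorem}\label{main}
Let $\nu,\alpha,\beta>0$ and let $\Gamma$ be of class $H^{3.5}$. Suppose that $u_0\in H^2(\Omega)$, $\div u_0=0$, $F\in L^2(0,T_0;H^1(\Omega))$ and $F_t\in L^2(0,T_0;L^2(\Omega))$. Then \eqref{lag} has a strong solution on some time interval if and only if
\begin{equation}\label{C}
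b_0\in H^{2.5}(\Gamma),\qquad \tau_0\cdot(\Def u_0)N=0\ \text{ on }\Gamma,\qquad u_0''\cdot N\in L^2(\Gamma).
\end{equation}
In that case a strong solution exists on $[0,T]$, where $T>0$ depends only on $\Omega,\nu,\alpha,\beta,T_0$ and a bound for
\begin{equation}\label{data}
\|u_0\|_2+|u_0''\cdot N|_0+\|F\|_{L^2H^1}+\|F_t\|_{L^2L^2}.
\end{equation}
Every strong solution on $[0,T']$, $T'\le T$, coincides with it.
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{CCS} asserts the existence of a strong solution without \eqref{C}, and under stronger assumptions on $F$. Read literally it is false, because each condition in \eqref{C} can fail. The first says that $\Gamma$ is of class $H^{4.5}$. For the other two, take $u_0=(\nabla\psi)^\perp$ on a disc, with $\psi\in H^3$. The traces of $\psi$, $\partial_N\psi$ and $\partial_N^2\psi$ are independent. The second condition prescribes $\partial_N^2\psi$, and the third requires $\psi|_\Gamma\in H^3(\Gamma)$.

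The second condition is the usual compatibility condition for a free surface. The third is the finiteness at $t=0$ of a term in the energy used in \cite{CCS}. Thus Theorem \ref{main} proves the existence assertion of \cite{CCS} for all data for which it is true. It also contains the uniqueness assertion, since the smoother solutions compared in \cite[Section 10]{CCS} are strong solutions. The hypothesis $u_0\in H^4(\Omega)$ made there is not needed.
\end{remark}

We assume \eqref{C} until Section \ref{sec:nec}; in particular $\Gamma$ is of class $C^3$. The constants $C$ and $c>0$, and those implicit in $\ls$ and $O(\cdot)$, depend only on the quantities on which $T$ is allowed to depend.

\section{Preliminary results}\label{sec:prelim}
In this section $A$ is any matrix field with $\|A-I\|_2\le\eps_0$, where $\eps_0>0$ is a small constant.

\subsection{Korn's inequality and the divergence equation}
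\begin{lemma}\label{lem:korn}
We have $\|\phi\|_1\ls\|\Def_A\phi\|_0+\|\phi\|_0$. There is a linear map $\B_A:L^2(\Omega)\to H^1_0(\Omega)+\bbR x$ with $A:\nabla\B_Ap=p$ and $\|\B_Ap\|_1\ls\|p\|_0$.
\end{lemma}
\begin{proof}
For $A=I$ the first claim is Korn's inequality, and $\|A-I\|_{L^\infty}$ is small. The divergence has a bounded right inverse from mean-zero $L^2$ functions to $H^1_0(\Omega)$ \cite[Chapter III]{Galdi}. Since $\div x=2$, this gives $\B_I$. The operator $A:\nabla\B_I$ is close to the identity on $L^2$, and we set $\B_A=\B_I(A:\nabla\B_I)^{-1}$.
\end{proof}

\subsection{The Stokes problem}
We quote the following (\cite{AG}, \cite[Chapter I, \S2]{Temam}). Let $\Gamma$ be of class $C^3$, $j\in\{0,1,2\}$, and $(f,d,\phi)\in H^{j-1}(\Omega)\times H^j(\Omega)\times H^{j+0.5}(\Gamma)$ with $\int_\Omega d=\int_\Gamma\phi\cdot N$. Then the problem $-\nu\Delta v+\nabla q=f$, $\div v=d$, $v|_\Gamma=\phi$ has a unique solution in $H^{j+1}\times H^j/\bbR$, and it is bounded by the data.

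\begin{lemma}\label{lem:stokes}
Let $(v,q)\in H^1\times L^2$ and $j\in\{1,2\}$. If the right-hand side below is finite, then $(v,q)\in H^{j+1}\times H^j$ and
\[
\|v\|_{j+1}+\|q\|_j\ls\|\div\Sigma_A(v,q)\|_{j-1}+\|A:\nabla v\|_j+|v|_{j+0.5}+\|q\|_0 .
\]
\end{lemma}
\begin{proof}
Consider the map $(v,q)\mapsto\big(\div\Sigma_A(v,q),\,A:\nabla v+\int_\Omega q,\,v|_\Gamma\big)$. For $A=I$ and $j=0,1,2$, the quoted result shows that it is an isomorphism from $H^{j+1}\times H^j$ onto $H^{j-1}\times H^j\times H^{j+0.5}(\Gamma)$; the compatibility relation determines $\int_\Omega q$. Replacing $I$ by $A$ changes the map by $O(\eps_0)$ in each of the three operator norms, so it remains an isomorphism. Existence at level $j$ and uniqueness at level $0$ give the lemma.
\end{proof}

\subsection{A G\aa rding-type inequality}
\begin{lemma}\label{lem:garding}
Let $(v,q)\in H^3\times H^2$, $A:\nabla v=0$ and $\Sigma=\Sigma_A(v,q)$. Put
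\[
U=\|v\|_3+\|q\|_2,\qquad L=|N\cdot v'|_{1.5}+\|\div\Sigma\|_1+\|v\|_2+\|q\|_1 .
\]
Then $cU^2\le\big((\tau_0\cdot\Sigma N)'',(\tau_0\cdot v')'\big)_\Gamma+CL^2$.
\end{lemma}
\begin{proof}
Note that $\|\Sigma\|_2\ls U$ and $\|\Sigma\|_1\ls L$. Expand $\Sigma N$ and $v'$ in the frame $(\tau_0,N)$. The product of the normal components is $O(UL)$, and so is every term in which a derivative falls on the frame. Hence
\begin{equation}\label{g1}
\big((\Sigma N)'',v''\big)_\Gamma=\big((\tau_0\cdot\Sigma N)'',(\tau_0\cdot v')'\big)_\Gamma+O(UL).
\end{equation}
Let $\zeta\in C^3(\overline\Omega)$ equal the distance to $\Gamma$ near $\Gamma$, and put $\bp=(\nabla\zeta)^\perp\cdot\nabla$. This vector field is $C^2$, divergence free, and equal to $d/ds$ on $\Gamma$, so $\bp$ is skew-symmetric on $L^2(\Omega)$. For smooth $\Sigma$ and $v$,
\[
(\Sigma''N,v'')_\Gamma=(\bp^2\Sigma,\nabla\bp^2v)+(\div\bp^2\Sigma,\bp^2v).
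\]
The commutator of $\bp^2$ with $\nabla$ has order two and bounded coefficients, so commuting costs $O(\|\Sigma\|_2\|v\|_2)$. Next, $(\bp^2\div\Sigma,\bp^2v)=-(\bp\div\Sigma,\bp^3v)$ is $O(\|\div\Sigma\|_1\|v\|_3)$. Replacing $\Sigma''N$ by $(\Sigma N)''$ costs $O(\|\Sigma\|_1\|v\|_3)$. By density we obtain the first equality in
\begin{equation}\label{g2}
\big((\Sigma N)'',v''\big)_\Gamma=(\bp^2\Sigma,\bp^2\nabla v)+O(UL)=\tfrac\nu2\|\bp^2\Def v\|_0^2+O(UL+\eps_0U^2).
\end{equation}
The second holds because $\Sigma-\Sigma_I(v,q)$ and $\div v$ are $O(\eps_0U)$ in $H^2$. Finally, Lemma \ref{lem:stokes}, the trace theorem and Korn's inequality give
\[
U\ls|v|_{2.5}+L\ls\|\bp^2v\|_1+L\ls\|\bp^2\Def v\|_0+L .
\]
Combine this with \eqref{g1} and \eqref{g2}, and absorb the terms in $U$.
\end{proof}

\section{Discretized and linearized problem}
\subsection{The scheme}
Let $T\le\min(1,T_0)$ be a multiple of $h$. Let $F^0=F(0)$, and let $F^i$ be the average of $F$ over $((i-1)h,ih)$. Then $\|F\|_{L^2H^1}+\|F\|_{L^\infty L^2}+\|\delta F\|_{L^2L^2}\le C$ for this sequence. Start from $v^0=u_0$ and $e^{-1}=e^0=0$. The coefficients of step $i\ge0$ are computed from the earlier steps:
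\begin{equation}\label{coef}
\begin{gathered}
A^i=\cof\nabla\Big(x+h\sum_{1\le j<i}v^j\Big),\qquad \ell^i=(1+e_1^{i-1})^{1/2},\qquad k^i=\frac{\kappa+e_2^{i-1}}{\ell^i},\\
\theta^i=\theta_0+\partial^{-1}(k^i-\kappa)+h\sum_{1\le j<i}\big[\mu^j\cdot(v^j)'\big].
\end{gathered}
\end{equation}
They define $\tau,n,\mu$ and $B$ through \eqref{frame} and \eqref{B}. We rebuild $\theta$ from the strain because this yields one more derivative than the flow map provides. At step $i\ge1$, dropping the index, we solve the linear problem
\begin{subequations}\label{scheme}
\begin{gather}
(\delta v,\phi)+(\Sigma_A(v,q),\nabla\phi)+\langle e,B\phi\rangle=(F,\phi)\qquad\forall\,\phi\in H^1(\Omega),\label{schemea}\\
A:\nabla v=0,\qquad\delta e=Bv ,\label{schemeb}
\end{gather}
\end{subequations}
for $(v,q,e)\in H^3(\Omega)\times H^2(\Omega)\times H^{2.5}(\Gamma)$.

Steps $0$ and $1$ both have the coefficients of the reference configuration. Choose $q^0\in H^1(\Omega)$ as a bounded extension of $\nu N\cdot(\Def u_0)N$. By \eqref{C}, $\Sigma_I(u_0,q^0)N=0$. Define
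\[
\delta v^0=F(0)+\div\Sigma_I(u_0,q^0),\qquad \delta e^0=B^0u_0=(2\tau_0\cdot u_0',\,u_0''\cdot N).
\]
Then \eqref{scheme} also holds for $i=0$, and $\|\delta v^0\|_0+|\delta e^0|_0\le C$ by \eqref{C}.

With time norms taken over $(0,mh]$, set $X_0=0$ and
\begin{align*}
X_m={}&\|\delta v\|_{L^\infty L^2}+|\delta e|_{L^\infty L^2}+\|\delta v\|_{L^2H^1}+\|v\|_{L^2H^3}+\|q\|_{L^2H^2}\\
&+|e|_{L^2H^{2.5}}+|\delta e_1|_{L^2H^{1.5}}+|\delta e_2|_{L^2H^{0.5}} .
\end{align*}

\begin{proposition}\label{prop}
There are $K$ and $T>0$, independent of $h$, such that the steps $1,\dots,m$ are solvable and $X_m\le K$ whenever $mh\le T$.
\end{proposition}

The proof is an induction on $m$, completed in Section \ref{sec:close}. \emph{Assume that $X_{m-1}\le K$.} We write $C_K$ for constants that also depend on $K$, and $\eps$ for any quantity of the form $C_KT^\gamma$ with $\gamma>0$. Since $T$ is chosen after $K$, each of the finitely many $\eps$ that occur may be assumed as small as needed. All time norms are over $(0,mh]$.

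\subsection{Bounds for the coefficients}
For $i\le m-1$, \eqref{timeint} and the Cauchy-Schwarz inequality in time give
\begin{equation}\label{past}
\|v^i\|_2+|e^i|_{1.5}\le C_K,\qquad \|v^i-u_0\|_1+|e_1^i|_{1.5}+|e_2^i|_{0.5}\le\eps,\qquad \|v^i\|_{1.5}\le C.
\end{equation}
The last bound follows by interpolating $v^i-u_0$ between $H^1$ and $H^2$. In particular \eqref{coef} makes sense for $i\le m$. Let
\[
D=\|\delta A\|_2+|\delta\ell|_{1.5}+|\delta\theta|_{1.5}+|\delta k|_{0.5}.
\]
Then $D^1=0$, and $D^i\ls\|v^{i-1}\|_3+|\delta e_1^{i-1}|_{1.5}+|\delta e_2^{i-1}|_{0.5}$ for $2\le i\le m$. Summing these differences, and using \eqref{coef}, \eqref{past} and \eqref{prod}, we get
\begin{gather}
\|A-I\|_2+|\ell-1|_{1.5}+|\tau-\tau_0|_{1.5}+|\mu-N|_{1.5}+|k-\kappa|_{0.5}\le\eps,\label{small}\\
|k|_{L^\infty H^{1.5}}+|\tau|_{L^\infty H^{2.5}}+|\ell|_{L^2H^{2.5}}+|k|_{L^2H^{2.5}}+\|D\|_{L^2}\le C_K .\label{big}
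\end{gather}
So Section \ref{sec:prelim} applies at each step. From \eqref{B}, \eqref{prod} and \eqref{small},
\begin{equation}\label{Bbound}
\begin{aligned}
|B_1\phi|_{s-1}+|B_2\phi|_{s-2}&\ls|\phi|_s &&(s=0.5,\,1.5,\,2.5),\\
|(\delta B)\phi|_{s-2}&\ls D|\phi|_s&&(s=0.5,\,1.5).
\end{aligned}
\end{equation}

\subsection{Solvability of step $m$}
Let $V=\{\phi\in H^1(\Omega)\,|\,B\phi\in L^2(\Gamma)\}$. By \eqref{Bbound} this is a Hilbert space for the graph norm. Let $V_A$ be its closed subspace where $A:\nabla\phi=0$. Substituting $e=e^-+hBv$ in \eqref{schemea} produces the form
\[
h^{-1}(v,\phi)+\tfrac\nu2(\Def_Av,\Def_A\phi)+h\langle Bv,B\phi\rangle,
\]
which is coercive by Lemma \ref{lem:korn}. By the Lax-Milgram theorem there is $v\in V_A$ such that
\[
\Lambda(\phi):=(\delta v-F,\phi)+\tfrac\nu2(\Def_Av,\Def_A\phi)+\langle e,B\phi\rangle
\]
vanishes on $V_A$. Since $B=0$ on $H^1_0(\Omega)$ and $|Bx|_0\ls1$, the map $\B_A$ takes values in $V$. Define $q\in L^2$ by $(q,p)=\Lambda(\B_Ap)$. For $\phi\in V$ we have $\phi-\B_A(A:\nabla\phi)\in V_A$, so \eqref{schemea} holds on $V$. Moreover
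\begin{equation}\label{qL2}
\|q\|_0\ls\|\delta v\|_0+\|v\|_1+|e|_0+\|F\|_0 .
\end{equation}
As $V$ contains $H^3(\Omega)$, \eqref{R} gives, in the sense of distributions,
\begin{equation}\label{strong}
\div\Sigma=\delta v-F\in H^1(\Omega),\qquad \Sigma N=R',\qquad P=R\cdot\tau,\qquad M'=-\ell\,R\cdot n .
\end{equation}

Regularity follows by a bootstrap, in which $\ell,k,\tau$ and $e^-$ are known to lie in $H^{2.5}(\Gamma)$. Suppose that $(v,q)\in H^{j+1}\times H^j$ for some $j\in\{0,1,2\}$. Then $\Sigma N\in H^{j-0.5}$; for $j=0$ this uses $\div\Sigma\in L^2$. By \eqref{strong}, $R$, $P$ and $M$ lie in $H^{j+0.5}$. So do $e$, by \eqref{R}, and $Bv=\delta e$. If $j\le1$, then \eqref{B} gives $v|_\Gamma\in H^{j+1.5}$, and Lemma \ref{lem:stokes} gives $(v,q)\in H^{j+2}\times H^{j+1}$. Starting from $j=0$, we reach $(v,q,e)\in H^3\times H^2\times H^{2.5}$. By density \eqref{schemea} holds for all $\phi\in H^1(\Omega)$.

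\section{A priori estimates for $v$ and $q$}
Put $Y=1+X_m$, which is now known to be finite. By \eqref{timeint}, $\|v\|_{L^\infty H^2}\ls Y$. By \eqref{qL2} and Lemma \ref{lem:stokes} with $j=1$, $\|q\|_{L^\infty H^1}\ls Y$. Thus
\begin{equation}\label{sup}
\|v\|_{L^\infty H^2}+\|q\|_{L^\infty H^1}+\|\Sigma\|_{L^\infty H^1}+\|\Sigma\|_{L^2H^2}\ls Y .
\end{equation}
Since $e^0=0$, we also have
\begin{equation}\label{elow}
|e_1|_{L^\infty H^{1.5}}+|e_2|_{L^\infty H^{0.5}}\le\eps Y.
\end{equation}
We shall often use that a quantity bounded by $C_KY$ at every step is bounded by $\eps Y$ in $L^2$ in time.

\section{Elliptic estimates on the boundary}
\begin{lemma}\label{lem:shell}
We have $|M|_{L^\infty H^{2.5}}\ls Y$, and
\begin{align}
|e|_{L^\infty H^{1.5}}+|e_2|_{L^2H^{2.5}}&\le\eps Y,\label{s1}\\
|\tau_0\cdot\Sigma N-2\alpha e_1'|_{L^2H^{1.5}}+|2\tau_0\cdot v'-\delta e_1|_{L^2H^{1.5}}&\le\eps Y,\label{s2}\\
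|\delta e|_{L^2H^{0.5}}+|N\cdot v'|_{L^2H^{1.5}}&\le\eps Y.\label{s3}
\end{align}
\end{lemma}
\begin{proof}
\emph{The normal equation.} By \eqref{R} and \eqref{small}, the mean of $R$ is $O(|e|_0)$. Since $R'=\Sigma N$, \eqref{sup} gives $|R|_{1.5}\ls Y$ at every step. Then $M'=-\ell R\cdot n$ gives $|M|_{2.5}\ls Y$. By \eqref{elow}, $|M|_{0.5}\le\eps Y$, so interpolation yields $|M|_{1.5}\le\eps Y$. As $e_2=M/(\beta\ell)$,
\[
|e_2|_{1.5}\le\eps Y,\qquad |e_2|_{2.5}\ls|M|_{2.5}+|M|_{1.5}(1+|\ell|_{2.5}).
\]
With \eqref{big} and \eqref{elow}, this proves \eqref{s1}.

\emph{The tangential equation.} Differentiating $P=R\cdot\tau$, we find
\[
\tau_0\cdot\Sigma N-2\alpha e_1'=(\tau_0-\tau)\cdot\Sigma N-R\cdot\tau'+\big(2\alpha(\ell-1)e_1+\beta ke_2\big)'.
\]
Each term is bounded by $\eps Y$ in $L^2H^{1.5}$. For the first, use \eqref{small} and \eqref{sup}. The second is at most $C_KY$ in $H^{1.5}$ at every step. The $H^{1.5}$ norm of the third is at most a constant times
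\[
|\ell-1|_{1.5}|e_1|_{2.5}+|k|_{1.5}|e_2|_{2.5}+\big(|\ell-1|_{2.5}+|k|_{2.5}\big)|e|_{1.5},
\]
to which \eqref{small}, \eqref{big} and \eqref{s1} apply. Also $2\tau_0\cdot v'-\delta e_1=2(\tau_0-\ell\tau)\cdot v'$. This proves \eqref{s2}.

\emph{The normal velocity.} For $i\ge1$,
\begin{equation}\label{dde}
\delta^2e=B\,\delta v+(\delta B)v^- ,
\end{equation}
so $|\delta^2e|_{L^2H^{-1.5}}\le C_KY$ by \eqref{Bbound}, \eqref{big} and \eqref{past}. Sum by parts in the inner product of $H^{0.5}(\Gamma)$. Since $e^0=0$, there is no term at $t=0$, and \eqref{s1} gives
\[
|\delta e_2|^2_{L^2H^{0.5}}\le|e_2^m|_1|\delta e_2^m|_0+|e_2|_{L^2H^{2.5}}|\delta^2e_2|_{L^2H^{-1.5}}\le\eps Y^2 .
\]
At every step, $|\tau\cdot v'|_{0.5}+|\mu\cdot v'|_{0.5}\ls Y$. The identities $\delta e_1=2\ell\,\tau\cdot v'$ and $\ell(\mu\cdot v')'=\delta e_2-k\,\tau\cdot v'$ now bound $|\delta e_1|_{L^2H^{0.5}}$ and $|\mu\cdot v'|_{L^2H^{1.5}}$ by $\eps Y$. By \eqref{small} we may replace $\mu$ by $N$, and \eqref{s3} follows.
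\end{proof}

\section{Nonlinear estimates}
\subsection{Energy estimates for $v''$ on the boundary}
Apply Lemma \ref{lem:garding} at each step and sum. By \eqref{s2}, the boundary term equals, up to an error $\eps Y^2$,
\[
\alpha h\sum_{i=1}^m(e_1''',\delta e_1')_\Gamma=-\alpha h\sum_{i=1}^m(e_1'',\delta e_1'')_\Gamma\le0 .
\]
The quantity $L$ is controlled by \eqref{s3}, \eqref{strong} and \eqref{sup}. Hence
\begin{equation}\label{space}
\|v\|^2_{L^2H^3}+\|q\|^2_{L^2H^2}\le C\big(1+\|\delta v\|^2_{L^2H^1}\big)+\eps Y^2 .
\end{equation}

\subsection{Energy estimates for $\delta v$}
Apply $\delta$ to \eqref{schemea} and take $\phi=\delta v$. Write
\[
\delta\Sigma=\Sigma_A(\delta v,\delta q)+G,\qquad G=h^{-1}(\Sigma_A-\Sigma_{A^-})(v^-,q^-),\qquad d=\delta A:\nabla v^- .
\]
We have $A:\nabla\delta v=-d$ and $(\delta q,d)=\delta(q,d)-(q^-,\delta d)$, with $d^0=0$. Together with \eqref{dde}, this gives
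\begin{equation}\label{ident}
(\delta^2v,\delta v)+\langle\delta^2e,\delta e\rangle+\tfrac\nu2\|\Def_A\delta v\|_0^2+\delta(q,d)=(q^-,\delta d)+\E ,
\end{equation}
where
\[
\E=(\delta F,\delta v)-(G,\nabla\delta v)+\langle\delta e,(\delta B)v^-\rangle-\langle e^-,(\delta B)\delta v\rangle .
\]
By H\"older's inequality and \eqref{Bbound},
\begin{equation}\label{err}
\begin{aligned}
|\E|\ls{}&\|\delta F\|_0\|\delta v\|_0+\|\delta A\|_1\big(\|v^-\|_2+\|q^-\|_1\big)\|\delta v\|_1\\
&+D|\delta e|_{0.5}\|v^-\|_2+D|e^-|_{1.5}\|\delta v\|_1 .
\end{aligned}
\end{equation}
Here $\delta A^1=0$, and $\delta A^i=\cof\nabla v^{i-1}$ for $i\ge2$, so $\|\delta A\|_1\le C_K$. By \eqref{past}, \eqref{big}, \eqref{sup}, \eqref{s1} and \eqref{s3}, we get $\|\E\|_{L^1}\le CY+\eps Y^2$.

For the pressure terms, note that $d^1=0$ and $d^i=\cof\nabla v^{i-1}:\nabla v^{i-1}$ for $i\ge2$. By \eqref{past}, $\|d\|_0\le C$. So the telescoping sum of $\delta(q,d)$ is $O(Y)$, and so is the term $h(q^1,\delta d^2)=(q^1,d^2)$. For $i\ge3$,
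\[
\delta d^i=\cof\nabla(v^{i-1}+v^{i-2}):\nabla\delta v^{i-1},\qquad |(q^-,\delta d)|\ls\|q^-\|_1\|\delta v^-\|_1 ,
\]
and these steps contribute at most $\eps Y^2$.

Multiply \eqref{ident} by $h$ and sum from $i=1$ to any index not exceeding $m$. Korn's inequality and the bounds for $\delta v^0$ and $\delta e^0$ give
\begin{equation}\label{time}
\|\delta v\|^2_{L^\infty L^2}+|\delta e|^2_{L^\infty L^2}+\|\delta v\|^2_{L^2H^1}\le CY+\eps Y^2 .
\end{equation}

\subsection{$h$-independent estimates}\label{sec:close}
By \eqref{s1}, \eqref{s2} and \eqref{Bbound}, the three norms in the second line of the definition of $X_m$ are at most $C(\|v\|_{L^2H^3}+\|q\|_{L^2H^2})+\eps Y$. Hence \eqref{space} and \eqref{time} give
\[
Y^2\le C_0Y+\eps Y^2 ,
\]
with $C_0$ independent of $K$. Take $K=2C_0$, and then $T$ so small that this $\eps$ is at most $\frac12$ and the earlier smallness requirements hold. Then $X_m\le K$, and Proposition \ref{prop} is proved. \qed

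From now on $K$ is fixed, and we do not record dependence on it.

\subsection{The limit as $h\to0$}
The step functions $v$ and $e$ are bounded in $L^\infty H^2(\Omega)$ and $L^\infty H^{1.5}(\Gamma)$, and $\delta v$, $\delta e$ are bounded in $L^2L^2$. Apply the Arzel\`a-Ascoli theorem to their piecewise linear interpolants, and to the last term of $\theta$ in \eqref{coef}. Along a subsequence, $v$ converges in $H^1(\Omega)$, $A$ in $L^\infty(\Omega)$, and $e,\ell,k,\tau,\mu$ in $H^1(\Gamma)$, all uniformly in time. The quantities in $X_m$ converge weakly or weakly-$*$.

We can therefore pass to the limit in \eqref{scheme}. The limit satisfies $v\in\V^3(T)$, $q\in L^2H^2$, $e\in L^2H^{2.5}$, $v(0)=u_0$ and $e(0)=0$. With $\eta=x+\int_0^tv$ and $A=\cof\nabla\eta$, it solves \eqref{weak}, $A:\nabla v=0$ and $e_t=Bv$. The coefficients of $B$ are given by \eqref{frame} and
\[
\ell^2=1+e_1,\qquad \ell k=\kappa+e_2,\qquad \theta=\theta_0+\partial^{-1}(k-\kappa)+\int_0^t[\mu\cdot v'].
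\]

It remains to see that these describe the curve $\eta|_\Gamma$. The equation $e_t=Bv$ says that $\ell_t=\tau\cdot v'$ and $k_t=(\mu\cdot v')'$. Hence $[k-\kappa]=0$, $\theta'=k$ and $\theta_t=\mu\cdot v'$. It follows that
\[
(\ell\tau)_t=(\tau\cdot v')\tau+(n\cdot v')n=v'=\eta'_t ,
\]
so $\eta'=\ell\tau$. Thus $g=1+e_1$ and $b=\kappa+e_2$, and $(v,q)$ is a strong solution. Each $\eta(t)$ is an embedding, since $\|\nabla\eta-I\|_{L^\infty}$ is small.

By \eqref{small} and Lemma \ref{lem:shell}, the solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{final}
\|A-I\|_2+|\ell-1|_{1.5}+|\tau-\tau_0|_{1.5}+|k-\kappa|_{1.5}\le\eps,\qquad |P|_{1}+|M|_2\le\eps .
\end{equation}
The bound for $M$ follows by interpolation between $H^{1.5}$ and $H^{2.5}$.

\section{Uniqueness}
Let $(v,q)$ be the solution just constructed and $(\tilde v,\tilde q)$ another strong solution on $[0,T']$. Suppose that they agree up to a time $t_0\in[0,T')$. It suffices to show that they agree on $J=(t_0,t_1)$ for some $t_1>t_0$. Time norms are now taken over $J$.

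By \eqref{timeint} and $\tilde e_t=\tilde B\tilde v$, the functions $\tilde\eta$, $\tilde v$ and $\tilde e$ are continuous with values in $H^3(\Omega)$, $H^2(\Omega)$ and $H^{1.5}(\Gamma)$. So for $t_1$ close to $t_0$, the second solution satisfies the first bound in \eqref{final} on $J$, and $\|\tilde v\|_2\le C$. We may also assume that
\[
\|D\|_{L^2(J)}\le T,\qquad\text{where now}\quad D=1+\|v\|_3+\|\tilde v\|_3+\|v_t\|_1+\|q\|_2 .
\]
Then $|J|$, $\|D\|_{L^1}$ and $\|D\|_{L^2}$ are all of size $\eps$.

Write $\hat f=\tilde f-f$, and put $\xi=\hat\eta$, $w=\hat v$, $y=(\ell,k)$ and
\[
Y=\|w\|_{L^\infty L^2}+|\hat y|_{L^\infty L^2}+\|w\|_{L^2H^1},\qquad z=|\hat\ell|_{0.5}+|\hat M|_1,\qquad Z=\|z\|_{L^2}.
\]
We shall prove that $Y^2\le\eps(Y+Z)^2$ and $Z\ls Y$.

\subsection{Some a priori estimates}
We have $(P,M)=\nabla W(y)$, where $W(\ell,k)=\frac\alpha2(\ell^2-1)^2+\frac\beta2(\ell k-\kappa)^2$. Hence $(\hat P,\hat M)=H\hat y$ with $H=\int_0^1\nabla^2W(y+\sigma\hat y)\,d\sigma$. This symmetric matrix is within $\eps$, in $H^{1.5}(\Gamma)$, of the positive definite matrix
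\[
\nabla^2W(1,\kappa)=\begin{pmatrix}4\alpha+\beta\kappa^2&\beta\kappa\\ \beta\kappa&\beta\end{pmatrix}.
\]
With \eqref{kin}, this gives
\begin{equation}\label{H}
|H_t|_{0.5}\ls D,\quad |\hat P|_0+|\hat M|_0\ls Y,\quad |\hat y|_{0.5}\ls z,\quad |\hat P-4\alpha\hat\ell-\kappa\hat M|_{0.5}\le\eps z .
\end{equation}

The quantities $\theta,\tau,\mu$ are smooth functions of $\eta'$, and $\eta'$ is a smooth function of $(\ell,\theta)$. The mean value formula and \eqref{prod} give, for $|s|\le0.5$,
\[
|\hat\theta|_s+|\hat\tau|_s+|\hat\mu|_s\ls|\xi'|_s\ls|\hat\ell|_s+|\hat\theta|_s .
\]
Since $\xi_t=w$, we have $\|\xi\|_1\le\eps Y$. Since $\hat\theta'=\hat k$, we have $|\hat\theta|_1\ls|\hat k|_0+|\hat\theta|_{-0.5}\ls Y$. Therefore
\begin{equation}\label{xi}
\|\xi\|_1\le\eps Y,\qquad |\xi|_1\ls Y,\qquad |\xi|_{1.5}\ls Y+z .
\end{equation}
From \eqref{kin}, \eqref{R}, \eqref{final} and \eqref{xi} we obtain
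\begin{gather}
|\hat\ell_t-\tilde\tau\cdot w'|_0+|\hat\theta_t-\tilde\mu\cdot w'|_0=|\hat\tau\cdot v'|_0+|\hat\mu\cdot v'|_0\ls DY,\label{dkin}\\
\hat R=\hat P\tilde\tau-\hat M'\tilde\mu+\rho,\quad \rho=P\hat\tau-M'\hat\mu,\quad |\rho|_0\ls Y,\quad|\rho|_{0.5}\le\eps(Y+z).\label{dR}
\end{gather}
Finally, subtracting the equations for the two solutions gives
\begin{equation}\label{diff}
(w_t,\phi)+(\Sigma_{\tilde A}(w,\hat q)+G,\nabla\phi)+(\hat R,\phi')_\Gamma=0,\qquad \tilde A:\nabla w=-\hat A:\nabla v ,
\end{equation}
for all $\phi\in H^1(\Omega)$. Here $G=(\Sigma_{\tilde A}-\Sigma_A)(v,q)$ satisfies $\|G\|_j\ls D\|\xi\|_{j+1}$ for $j=0,1$.

\subsection{Estimates for the pressure}
Let $Q=\int_{t_0}^t\hat q$ and $U_j=\|\xi\|_{j+1}+\|Q\|_j$. Integrate \eqref{diff} in time, integrating by parts against the coefficient $\tilde A$. Since $\|\tilde A_t\|_2\ls D$, the result is
\begin{gather*}
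(w,\phi)+(\Sigma_{\tilde A}(\xi,Q)+G_1,\nabla\phi)+\int_{t_0}^t(\hat R,\phi')_\Gamma=0,\\
\|G_1\|_j+\|\tilde A:\nabla\xi\|_j\ls\int_{t_0}^tDU_j\qquad(j=0,1).
\end{gather*}
Take $\phi=\B_{\tilde A(t)}Q(t)$. On $\Gamma$, $\phi'$ is a constant multiple of $\tau_0$, and $|(\hat R,\tau_0)_\Gamma|\ls Y$ by \eqref{H} and \eqref{dR}. Hence $\|U_0\|_{L^\infty}\le CY+\eps\|U_0\|_{L^\infty}$.

Next, $\div\Sigma_{\tilde A}(\xi,Q)=w-\div G_1$. Lemma \ref{lem:stokes} with $j=1$ and \eqref{xi} give $\|U_1\|_{L^2}\le C(Y+Z)+\eps\|U_1\|_{L^2}$. Using \eqref{timeint} for $\xi$, we conclude that
\[
\|Q\|_{L^\infty L^2}\ls Y,\qquad \|Q\|_{L^2H^1}+\|\xi\|_{L^\infty H^{1.5}}\ls Y+Z .
\]
Now integrate by parts in time:
\[
\int_{t_0}^t(\hat q,\hat A:\nabla v)=(Q,\hat A:\nabla v)(t)-\int_{t_0}^t(Q,\cof\nabla w:\nabla v+\hat A:\nabla v_t).
\]
The first term on the right is bounded by $\|Q\|_0\|\nabla\xi\|_{L^3}\|\nabla v\|_{L^6}\ls Y\|\xi\|_1^{1/3}\|\xi\|_{1.5}^{2/3}$. The integrand is $O\big(D\|Q\|_0\|w\|_1+D\|Q\|_1\|\xi\|_{1.5}\big)$. Thus
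\begin{equation}\label{press}
\Big|\int_{t_0}^t(\hat q,\hat A:\nabla v)\Big|\le\eps(Y+Z)^2 .
\end{equation}

\subsection{Estimates for $w$}
By \eqref{dkin} and \eqref{dR},
\[
(\hat R,w')_\Gamma=(H\hat y,\hat y_t)_\Gamma+O\big(DY(Y+z)+\eps(Y+z)\|w\|_1\big).
\]
By \eqref{H}, $|(H_t\hat y,\hat y)_\Gamma|\ls DzY$. Taking $\phi=w$ in \eqref{diff} therefore gives
\begin{multline*}
\frac12\frac d{dt}\Big[\|w\|_0^2+(H\hat y,\hat y)_\Gamma\Big]+\frac\nu2\|\Def_{\tilde A}w\|_0^2+(\hat q,\hat A:\nabla v)\\
\le CDY(Y+z+\|w\|_1)+\eps(Y+z)\|w\|_1 .
\end{multline*}
Integrating, and using \eqref{press} and Korn's inequality, we find
\begin{equation}\label{Yest}
Y^2\le\eps(Y+Z)^2 .
\end{equation}

\subsection{Estimates for $\hat\ell$ and $\hat M$}
Let $|\partial|$ be the Fourier multiplier $|\lambda|$ on each component of $\Gamma$. Set $\psi_0=-\partial^{-1}\hat M$ and $\psi_1=-\partial^{-1}|\partial|\hat\ell$, with Fourier coefficients $a_\lambda$ and $c_\lambda$. Near each component use the $C^2$ coordinates $(s,r)$, where $r$ is the distance to $\Gamma$, and a cut-off $\chi$ equal to $1$ near $r=0$. Define
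\[
\psi=\chi(r)\sum_\lambda\big((1+\omega_\lambda r)a_\lambda-rc_\lambda\big)\exp(\mathrm i\lambda s-\omega_\lambda r),\qquad\omega_\lambda=1+|\lambda| .
\]
Then $\psi=\psi_0$ and $\partial_N\psi=\psi_1$ on $\Gamma$. By Parseval's identity,
\begin{equation}\label{ext}
\|\psi\|_j\ls|\psi_0|_{j-0.5}+|\psi_1|_{j-1.5}\qquad(j=0,1,2),
\end{equation}
and the same holds for the time derivatives. Our test function is $\phi=\nabla\tilde\eta\,(\nabla\psi)^\perp$. It satisfies
\[
\tilde A:\nabla\phi=\div(\tilde A^T\phi)=\div(\nabla\psi)^\perp=0,\qquad \|\phi\|_0\ls Y,\qquad\|\phi\|_1\ls z .
\]
On $\Gamma$ we have $\phi=\psi_0'\,\partial_N\tilde\eta-\psi_1\tilde\eta'$. Since $\det\nabla\tilde\eta=1$,
\[
\phi\cdot\tilde n=\psi_0'/\tilde\ell,\qquad \phi\cdot\tilde\tau=-\tilde\ell\psi_1+\psi_0'\,\tilde\tau\cdot\partial_N\tilde\eta .
\]
Use $\tilde n\cdot\phi'=(\phi\cdot\tilde n)'+\tilde k\,\phi\cdot\tilde\tau$ and $\tilde\tau\cdot\phi'=(\phi\cdot\tilde\tau)'-\tilde k\,\phi\cdot\tilde n$. With \eqref{prod} and \eqref{H}, we get
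\[
\big|\tilde\mu\cdot\phi'+\hat M'/\tilde\ell^2\big|_0+\big|\tilde\tau\cdot\phi'-|\partial|\hat\ell\,\big|_{-0.5}+|\hat P-4\alpha\hat\ell|_{0.5}\ls\eps z+|\hat M|_{0.5}+Y .
\]
Insert this in \eqref{dR}. Since $|\hat M|_{0.5}\ls(zY)^{1/2}$,
\begin{equation}\label{gain}
\begin{aligned}
(\hat R,\phi')_\Gamma&\ge4\alpha(\hat\ell,|\partial|\hat\ell)_\Gamma+|\hat M'/\tilde\ell|_0^2-Cz\big(\eps z+|\hat M|_{0.5}+Y\big)\\
&\ge cz^2-CY^2 .
\end{aligned}
\end{equation}

We now bound the other terms of \eqref{diff}. The pressure drops out, and the remaining stress terms are $O((\|w\|_1+DY)z)$. For the inertial term, \eqref{dkin}, \eqref{H} and $(\hat P,\hat M)=H\hat y$ give $|\hat y_t|_{-1.5}+|\hat M_t|_{-1.5}\ls\|w\|_1+DY$. Integrating by parts in space and using \eqref{ext},
\begin{align*}
|(w,\phi_t)|&\le\big|(w,\nabla\tilde v\,(\nabla\psi)^\perp)\big|+\big|(\nabla\tilde\eta^Tw,(\nabla\psi_t)^\perp)\big|\\
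&\ls DY^2+\|w\|_1\big(\|\psi_t\|_0+|\psi_t|_{-0.5}\big)\ls DY^2+\|w\|_1\big(\|w\|_1+DY\big).
\end{align*}
An integration by parts in time now gives $|\int_J(w_t,\phi)|\ls Y^2$. So \eqref{diff} and \eqref{gain} yield $Z^2\ls Y^2+YZ$, that is, $Z\ls Y$.

By \eqref{Yest}, $Y^2\le\eps Y^2$. The constant in $\eps$ does not depend on the second solution, so $Y=0$ if $T$ was chosen small enough. Hence $w=0$ and $Q=0$ on $J$, which proves uniqueness.

\section{Necessity of the conditions on the data}\label{sec:nec}
Let $\Gamma$ be of class $H^{3.5}$ and let $(v,q)$ be a strong solution. Constants may now depend on this solution.

\subsection{The reference curve}
Fix a time at which $g,b\in H^{2.5}(\Gamma)$ and $R'=\Sigma N\in H^{1.5}(\Gamma)$. Then $\ell$, $\theta'=b/\ell$, $n$ and $R$ lie in $H^{2.5}$, and so does $M'=-\ell R\cdot n$. Therefore $b_0=b-M/(\beta\ell)\in H^{2.5}(\Gamma)$.

\subsection{The tangential stress}
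As $t\to0$, we have $v\to u_0$ in $H^2$ and $\eta\to x$ in $H^3$. Thus $e\to0$ in $H^{0.5}(\Gamma)$, and $\tau\cdot R'\to0$ in $H^{-1.5}(\Gamma)$. On the other hand, $\tau\cdot\Sigma N=\nu\ell\,\tau\cdot(\Def_Av)n$ does not contain the pressure, and it tends to $\nu\,\tau_0\cdot(\Def u_0)N$. So this limit is zero.

\subsection{The normal velocity}
We read the identity \eqref{ident} backward in time. By \eqref{timeint}, $v\in L^\infty H^2$ and $e\in L^\infty H^{1.5}$. After shortening the time interval, \eqref{small} holds by continuity. Hence so do \eqref{Bbound} and, with $v_t$ in place of $\delta v$, \eqref{qL2}.

Now let $f^-(t)=f(t-h)$ and $\delta f=(f-f^-)/h$. For $t>2h$, the derivation of \eqref{ident} and \eqref{err} applies to \eqref{weak}, with $\delta v_t$ and $\delta e_t$ in place of $\delta^2v$ and $\delta^2e$. Difference quotients are averages of time derivatives, so the following bounds are uniform in $h$. First, $\|\delta A\|_1+\|d\|_0\le C$. Second, $D$, $|\delta e|_{0.5}$, $\|\delta v\|_1$ and $\|\delta^2A\|_0$ are bounded in $L^2$ in time. Since
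\[
|(q^-,\delta d)|\ls\|q^-\|_1\big(\|\delta^2A\|_0+\|\delta v^-\|_1\big),
\]
the right-hand side of \eqref{ident} and the viscous term are bounded in $L^1$ in time.

Let $t<t_1$ be Lebesgue points of $v_t$, $e_t$ and $q$, with $t_1$ fixed. Integrate \eqref{ident} over $(t,t_1)$ and let $h\to0$. Using \eqref{qL2}, we obtain for almost every $t$
\[
\|v_t(t)\|_0^2+\langle e_t(t),e_t(t)\rangle\le C+C\|q(t)\|_0\le C+C\|v_t(t)\|_0 .
\]
Thus $e_t\in L^\infty(0,t_1;L^2(\Gamma))$. But $\partial_te_2=B_2v$ is continuous with values in $H^{-0.5}(\Gamma)$, and it equals $u_0''\cdot N$ at $t=0$. Hence $u_0''\cdot N\in L^2(\Gamma)$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The first condition in \eqref{C} is not avoided by asking only that $g-g_0$ and $b-b_0$ lie in $H^{2.5}(\Gamma)$. In that case $P=R\cdot\tau\in H^{2.5}$, so \eqref{R} gives $b_0(b-b_0)\in H^{2.5}$. Thus $b_0$ is locally in $H^{2.5}$ wherever $b\ne b_0$.
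\end{remark}

\end{document}
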